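# Riesz transforms and heat semigroups on forms in positive curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the degrees $k$ and exponents $p$ for which the Riesz transform $d\Delta^{-1/2}$ on $k$-forms is bounded on $L^p$ on every complete manifold of non-negative sectional curvature. They are exactly those already covered by non-negative Ricci curvature. The counterexamples are metrics of bounded positive curvature on $\mathbb R^n$, $n\ge4$. In degrees $2\le k\le n-2$, their Hodge projections are bounded only for $p=2$. For $n\ge5$ we also construct a complete positively curved metric for which, in these degrees, no non-zero $m\in C_0([0,\infty))$ is an $L^p$ spectral multiplier of $\Delta$ for any $p\neq2$. In particular, $e^{-t\Delta}$ is unbounded on $L^p$ at every positive time.

## 1 Introduction and main results

Let $\Delta=dd^*+d^*d$ be the Hodge Laplacian of a complete Riemannian manifold of dimension $n$. On $k$-forms we consider the heat semigroup $e^{-t\Delta}$, the Riesz transform $R_k=d\Delta^{-1/2}$, and the orthogonal projection $P_k$ onto the closure of the range of $d$. All three are contractions on $L^2$. The problem of extending them to $L^p$ goes back to Strichartz [St]; see also the introduction of [MPR].

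On functions, $R_0$ is now known to be bounded for $1<p\le2$ on every complete manifold [CJLL]. On forms, the basic result is due to Bakry [Ba]: $R_k$ is bounded for $1<p<\infty$ if the Weitzenböck curvatures in degrees $k$ and $k+1$ are non-negative. If they are bounded below, the same holds for $d(\Delta+\lambda)^{-1/2}$ with $\lambda$ large. Later work treats the $L^p$ Hodge decomposition [Li], Weitzenböck curvature with a small negative part [MO], and covariant Riesz transforms under two-sided curvature bounds [HW].

Bakry's theorem applies when the curvature operator is non-negative. Non-negative *sectional* curvature does not control the Weitzenböck curvature in degrees $2,\dots,n-2$. To our knowledge it has been undecided whether the theorem survives under this hypothesis, even for $p$ close to $2$. We show that both its global and its local form fail.

For $n\ge4$ put
$$
I_0=I_{n-1}=(1,\infty),\qquad I_1=(1,2],\qquad I_{n-2}=[2,\infty),\qquad I_k=\{2\}\quad(2\le k\le n-3).
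$$

**Theorem 1.1.** *For every $n\ge4$ there is a complete metric on $\mathbb R^n$ with $0<\sec\le C$ such that the following holds for $1<p<\infty$.*

*(i) For $0\le k\le n-1$, the operator $R_k$ is bounded on $L^p$ if and only if $p\in I_k$.*

*(ii) For $2\le k\le n-2$, the projection $P_k$ is bounded on $L^p$ if and only if $p=2$.*

*(iii) For $2\le k\le n-2$, $p\ne2$ and large $t$, the norm of $e^{-t\Delta}$ on $L^p$ $k$-forms is at least $c_p\,t^{|1/2-1/p|}/\log t$.*

Boundedness for $p\in I_k$ is known and requires only $\mathrm{Ric}\ge0$ (Proposition 2.1). The new part is that no other exponent is admissible. By the same proposition, dimension four is the lowest possible, and the degrees in (ii) and (iii) cannot be enlarged.

When the curvature is bounded, the semigroup is still bounded on $L^p$ at each fixed time. Without an upper curvature bound, this too can fail.

**Theorem 1.2.** *For every $n\ge5$ there is a complete metric on $\mathbb R^n$ with $\sec>0$ such that the following holds for $1<p<\infty$.*

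*(i) Let $2\le k\le n-2$, $p\neq 2$, and let $m\in C_0([0,\infty))$ be non-zero. Then $m(\Delta)$ is unbounded on $L^p$ $k$-forms. This applies to every $e^{-t\Delta}$, $t>0$, and to every resolvent of $\Delta$.*

*(ii) Let $0\le k\le n-1$, $p\notin I_k$ and $\lambda\ge0$. Then $d(\Delta+\lambda)^{-1/2}$ is unbounded on $L^p$ $k$-forms.*

We do not know whether Theorem 1.2 holds for $n=4$.

Both proofs use a positively curved $\mathbb R^4$ carrying a bounded harmonic one-form whose differential lies in $L^p$ exactly when $p\ge2$. For Theorem 1.2, smaller and smaller copies of this space, multiplied by a Euclidean factor, are placed along the faces of a convex body.

Several ingredients have precedents. The metrics use Cheeger's deformation [Ch], and the harmonic form has the same shape as the $L^2$ harmonic form of Taub–NUT space [Hi]. Bounded harmonic functions obstruct the scalar Riesz transform on manifolds with several ends [CD], [CCH]. The influence of the decay of harmonic forms on the range of $p$ is known on asymptotically conic and ALE manifolds [GS], [DK]. Convex hypersurfaces that collapse at infinity appear in [CK]. A related counterexample under non-negative sectional curvature, for second derivatives of functions and $p>2$, is given in [HMRV].

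Section 2 recalls the known positive results and proves a limiting lemma for the functional calculus. Section 3 constructs the manifolds, and Section 4 contains the proofs of both theorems. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the varying parameters, and $A\approx B$ if both inequalities hold.

## 2 Preliminaries

### 2.1 Functional calculus

Manifolds are complete, connected, oriented and non-compact unless stated otherwise. A *test form* is a smooth form with compact support. The operator $D=d+d^*$ is essentially self-adjoint on test forms [Che], and $\Delta=D^2$.

Let $\pi_k$ be the projection onto degree $k$, and let $\operatorname{sgn}0=0$. Then
$$
R_k=\pi_{k+1}\operatorname{sgn}(D)\pi_k,\qquad P_k=\pi_k\operatorname{sgn}(D)\pi_{k-1}\operatorname{sgn}(D)\pi_k. \tag{2.1}
$$
For a test form $\varphi$ of degree $k$ and a bounded Borel function $m$,
$$
d\varphi=R_k\Delta^{1/2}\varphi,\qquad \|m(\Delta)d\varphi\|_2\le\sup_{\lambda\ge0}|\lambda^{1/2}m(\lambda)|\,\|\varphi\|_2. \tag{2.2}
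$$

If $T$ is bounded on $L^2$, let $\|T\|_p\in[0,\infty]$ be the supremum of $|\langle T\varphi,\varphi'\rangle|$ over test forms with $\|\varphi\|_p=\|\varphi'\|_{p'}=1$. When it is finite, it bounds $T$ on $L^2\cap L^p$. We have $\|T^*\|_{p'}=\|T\|_p$. Since the Hodge star intertwines $R_k^*$ with $\pm R_{n-1-k}$,
$$
\|R_k\|_p=\|R_{n-1-k}\|_{p'}. \tag{2.3}
$$

### 2.2 Non-negative Ricci curvature

**Proposition 2.1.** *Assume $\mathrm{Ric}\ge0$.*

*(i) On one-forms, $|e^{-t\Delta}\varphi|\le e^{-t\Delta}|\varphi|$. In particular, $e^{-t\Delta}$ is contractive on $L^p$ in degrees $0,1,n-1,n$.*

*(ii) $R_0$ is bounded on $L^p$ for $1<p<\infty$.*

*(iii) $R_1$ is bounded on $L^p$ for $1<p\le2$.*

For (i) and (ii), see [Ba]. Part (iii) follows from a theorem of Sikora [Si]: on a doubling manifold, $R_k$ is bounded for $1<p\le2$ if the heat kernel on $k$-forms is $O(\operatorname{vol}B(x,\sqrt t)^{-1})$ on the diagonal. For $k=1$ this hypothesis follows from (i) and the Li–Yau estimate [LY].

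By (2.3), $R_k$ is therefore bounded for $p\in I_k$ when $n\ge4$, and for all $1<p<\infty$ when $n\le3$. The projections $P_1=R_0R_0^*$ and $P_{n-1}=I-*P_1*^{-1}$ are bounded for all $1<p<\infty$.

For a test one-form $\xi$, part (i) gives $\|\xi-e^{-t\Delta}\xi\|_p\le\min(2\|\xi\|_p,t\|\Delta\xi\|_p)$. Inserting this into $\Delta^{1/2}\xi=c\int_0^\infty(\xi-e^{-t\Delta}\xi)\,t^{-3/2}dt$ yields
$$
\|\Delta^{1/2}\xi\|_p^2\lesssim\|\xi\|_p\|\Delta\xi\|_p. \tag{2.4}
$$

### 2.3 Passing to limits

The next lemma is strong resolvent convergence [RS, VIII.7] for varying Hilbert spaces.

**Lemma 2.2.** *Let $D_0$ and $D_j$, $j\ge1$, be self-adjoint operators in Hilbert spaces $H_0$ and $H_j$, and let $J_j:H_0\to H_j$ be uniformly bounded. Suppose that for each $\varphi$ in a core of $D_0$, the vector $J_j\varphi$ lies in the domain of $D_j$ for large $j$, and $\|D_jJ_j\varphi-J_jD_0\varphi\|\to0$.*

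*(i) For $F\in C_0(\mathbb R)$ and $\varphi\in H_0$, we have $\|F(D_j)J_j\varphi-J_jF(D_0)\varphi\|\to0$.*

*(ii) Suppose that $\ker D_0=0$. Let $F_j$ be uniformly bounded Borel functions converging locally uniformly on $\mathbb R\setminus\{0\}$ to a function $F$ that is continuous there. Then $\|F_j(D_j)J_j\varphi-J_jF(D_0)\varphi\|\to0$ for all $\varphi\in H_0$.*

**Proof:** (i) Let $\varphi=(D_0\pm i)\varphi'$ with $\varphi'$ in the core. Then $J_j\varphi=(D_j\pm i)J_j\varphi'+o(1)$. Such $\varphi$ are dense, so the claim holds for $F(t)=(t\pm i)^{-1}$. The functions for which it holds form a closed subalgebra of $C_0(\mathbb R)$, and the Stone–Weierstrass theorem applies.

(ii) By density, assume $\varphi=G(D_0)\varphi'$ with $G\in C_c(\mathbb R\setminus\{0\})$. Then $F_jG\to FG$ uniformly, and it suffices to apply (i) to $G$ and to $FG$. $\square$

We call $X$ a *limit* of $(N,\kappa_jg)$, where $\kappa_j>0$, if there are open sets $W_j$ exhausting $X$ and open embeddings $\iota_j:W_j\to N$ with $\kappa_j\iota_j^*g\to g_X$ in $C^1$ on compact sets.

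**Corollary 2.3.** *Let $X$ be such a limit, with no non-zero $L^2$ harmonic forms. In each degree $k$:*

*(i) $\|R_k^X\|_p\le\|R_k^N\|_p$ and $\|P_k^X\|_p\le\|P_k^N\|_p$.*

*(ii) If $\kappa_j=1$ for all $j$, then $\|e^{-t\Delta_X}\|_p\le\|e^{-t\Delta_N}\|_p$.*

*(iii) If $\kappa_j\to\infty$, then $\|R_k^X\|_p\le\|d(\Delta_N+\lambda)^{-1/2}\|_p$ for all $\lambda\ge0$.*

**Proof:** Shrink $W_j$ so that $\frac12g_X\le\kappa_j\iota_j^*g\le2g_X$ on it. Let $J_j\varphi$ be the push-forward of $1_{W_j}\varphi$, and let $D_j$ be the operator $d+d^*$ of $\kappa_jg$. Lemma 2.2 applies with test forms as the core, and $J_j$ preserves degrees.

If $T_jJ_j-J_jT\to0$ strongly, then $\langle T\varphi,\varphi'\rangle=\lim\langle T_jJ_j\varphi,J_j\varphi'\rangle$ for test forms. Hence $\|T\|_p\le\liminf\|T_j\|_p$. Apply this to (2.1), to $e^{-tD_j^2}$, and to $\pi_{k+1}D_j(D_j^2+\lambda/\kappa_j)^{-1/2}\pi_k$. By scaling, the norms of these operators are those on the right-hand sides. $\square$

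## 3 Convex hypersurfaces in a circle quotient

### 3.1 A curvature criterion

For $z\in\mathbb C^2$ put $\rho=|z|$. Write the round metric of $S^3$ as $\gamma+\sigma^2$, where $\sigma$ is the unit one-form dual to the Hopf field. Then $d\sigma$ is twice the area form of $\gamma$, and $\rho^2\sigma$ is a smooth form on $\mathbb C^2$.

Let $U\subset\mathbb R^{n-3}$ be open and convex, and let $\tau:U\to(0,\infty)$ be smooth and concave. On $\mathbb C^2\times U$ define the smooth, possibly incomplete, metric
$$
g_\tau=|dx|^2+|dz|^2-\frac{(\rho^2\sigma)^2}{\rho^2+\tau^2}
=|dx|^2+d\rho^2+\rho^2\gamma+f^2\sigma^2,\qquad f^{-2}=\rho^{-2}+\tau^{-2}. \tag{3.1}
$$

**Lemma 3.1.** *Let $\Phi$ be a smooth convex function on $\mathbb C^2\times\mathbb R^{n-3}$ that depends only on $(\rho,x)$ and takes a negative value. Assume that $\Sigma=\{\Phi=0\}$ is unbounded and lies in $\mathbb C^2\times U$, and that the Euclidean Hessian of $\Phi$ is positive definite on $T\Sigma$. If*
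$$
\rho^{-3}\partial_\rho\Phi+\tau^{-3}\nabla\tau\cdot\nabla_x\Phi>0\qquad\text{on }\Sigma\cap\{\rho>0\}, \tag{3.2}
$$
*then $g_\tau$ induces a complete metric of positive sectional curvature on $\Sigma\cong\mathbb R^n$.*

**Proof:** The metric $|dz|^2+|dx|^2+\tau^2d\vartheta^2$ on $\mathbb C^2\times U\times S^1$ has non-negative curvature, because the only non-zero block of its curvature operator is $-\tau^{-1}\operatorname{Hess}\tau$. The circle acts freely and isometrically by $(z,x,\vartheta)\mapsto(e^{is}z,x,\vartheta+s)$. The quotient metric, computed on the section $\vartheta=0$, is $g_\tau$. By O'Neill's formula [ON], $g_\tau$ has $\sec\ge0$.

By the Gauss equation, it suffices to show that all principal curvatures of $\Sigma$ are positive. At $\rho=0$ the metric $g_\tau$ is Euclidean to first order, so this follows from the assumption on the Hessian.

Where $\rho>0$, write $\Sigma=S\times S^3$, with $S$ a hypersurface in the flat $(\rho,x)$-space and $\nu=\nabla\Phi/|\nabla\Phi|$ its normal. By (3.1), the principal curvatures are those of $S$, the number $\nu(\rho)/\rho$ twice, and
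$$
\frac{\nu(f)}f=f^2\big(\rho^{-3}\nu(\rho)+\tau^{-3}\nu(\tau)\big). \tag{3.3}
$$
All but the last are Euclidean principal curvatures of $\Sigma$, hence positive. The last is positive by (3.2).

The map $(\rho,x)$ is proper and $1$-Lipschitz on $\Sigma$, which gives completeness. Finally, $\Sigma$ is the smooth boundary of an unbounded convex body containing no line, so it is diffeomorphic to $\mathbb R^n$. $\square$

**Remark 3.2.** If $\tau=1$, then (3.2) is automatic and (3.3) is at most $\nu(\rho)/\rho$. The Killing field of the circle action then has length at least $1$ and bounded covariant derivative, so $g_1$ has bounded curvature by O'Neill's formula. Thus $\Sigma$ has bounded curvature whenever its Euclidean principal curvatures are bounded.

### 3.2 The four-dimensional model

Define a smooth even function $\psi$ by
$$
\psi(0)=0,\qquad \psi'(\rho)=\frac{\rho}{\log^2(e^4+\rho^2)}.
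$$
Differentiation gives $0<\psi''\le\psi'/\rho\le1/16$.

Let $M$ be the hypersurface $\{x=\psi(\rho)\}$ in $(\mathbb C^2\times\mathbb R,g_1)$. It is complete and satisfies $0<\sec\le C$. In the coordinate $z$,
$$
g_M=b^2d\rho^2+\rho^2\gamma+f^2\sigma^2,\qquad b=\sqrt{1+\psi'^2},\qquad f=\frac\rho{\sqrt{1+\rho^2}}.
$$
For $\rho\ge2$ we have $b\approx\rho/\log^2\rho$, and the radial volume density is
$$
bf\rho^2\approx\rho^3/\log^2\rho. \tag{3.4}
$$

Let $r$ be radial arc length, so that $dr=b\,d\rho$. A dot denotes $d/dr$, and we put $a=2f/\rho^2$. Orient $M$ by an orthonormal coframe with $e^0=dr$, $e^1=f\sigma$ and $e^2\wedge e^3=\frac12\rho^2d\sigma$. For a radial function $v$,
$$
d(v\sigma)=\frac{\dot v}f\,e^0\wedge e^1+\frac{av}f\,e^2\wedge e^3,\qquad *d(v\sigma)=av\,dr\wedge\sigma+\frac{\dot v}a\,d\sigma. \tag{3.5}
$$
The form $*(v\sigma)$ is a radial multiple of $dr\wedge d\sigma$, so $d^*(v\sigma)=0$. Differentiating the second identity in (3.5) now gives
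$$
\Delta(v\sigma)=\Big(a^2v-a\frac d{dr}\frac{\dot v}a\Big)\sigma. \tag{3.6}
$$

**Lemma 3.3.** *There is a bounded smooth harmonic one-form $\alpha$ on $M$ such that $\omega=d\alpha$ is self-dual and $|\omega|\approx(1+\rho^2)^{-1}$. In particular, $D\omega=0$, and $\omega\in L^p$ if and only if $p\ge2$.*

**Proof:** Put $\alpha=u\sigma$, where
$$
u(\rho)=\exp\Big(-\int_\rho^\infty\frac{2b(s)}{s\sqrt{1+s^2}}\,ds\Big).
$$
At infinity the integrand is comparable to $1/(s\log^2s)$, so the integral converges. Near $0$ it equals $2/s$ plus a smooth odd function. Hence $u/\rho^2$ is smooth and positive on $\mathbb C^2$, and $u\approx\rho^2/(1+\rho^2)$. It follows that $\alpha$ is smooth and that $|\alpha|=u/f$ is bounded.

By construction, $\dot u=au$. So (3.5) and (3.6) give
$$
\Delta\alpha=0,\qquad \omega=\frac{2u}{\rho^2}\,(e^0\wedge e^1+e^2\wedge e^3).
$$
A closed self-dual form is coclosed. By (3.4), $\omega\in L^p$ exactly when $\int_2^\infty\rho^{3-2p}\log^{-2}\rho\,d\rho$ is finite, that is, when $p\ge2$. $\square$

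Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and has support in $[0,1)$. Put
$$
\chi_R=\chi(\rho/R),\qquad\beta_R=\chi_R\alpha,\qquad c_0=\langle\omega,\chi_1\omega\rangle>0.
$$

**Lemma 3.4.** *For large $R$, let $T_R=R^2/\log^2R$ and $V_R=R^4/\log^2R$. Then for $2\le p<\infty$,*
$$
\|\beta_R\|_p\lesssim V_R^{1/p},\qquad\|\Delta\beta_R\|_p\lesssim T_R^{-2}V_R^{1/p},\qquad\|D(\chi_R\omega)\|_2\lesssim T_R^{-1}. \tag{3.7}
$$
*If $p>2$, then also*
$$
\|\omega-d\beta_R\|_p\lesssim T_R^{-1}V_R^{1/p}\longrightarrow0\qquad(R\to\infty). \tag{3.8}
$$

**Proof:** By (3.4), the set $\{\rho\le R\}$ has volume $\approx V_R$. This gives the first estimate.

For $R/2\le\rho\le R$ we have $\rho b\approx T_R$, $|b'|\le b/\rho$, $a\approx R^{-2}$ and $|a'|\lesssim a/\rho$. Hence, on this set,
$$
|\dot\chi_R|+a+|\dot a/a|\lesssim T_R^{-1},\qquad|\ddot\chi_R|\lesssim T_R^{-2}.
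$$
From (3.6) and $\dot u=au$ we get
$$
\Delta\beta_R=-\big(\ddot\chi_R+(2a-\dot a/a)\dot\chi_R\big)\alpha.
$$
Also $|D(\chi_R\omega)|=|\dot\chi_R||\omega|$. This proves (3.7).

Finally, $\omega-d\beta_R=(1-\chi_R)\omega-d\chi_R\wedge\alpha$. For $p>2$, the two terms have $L^p$ norms $O(R^{-2}V_R^{1/p})$ and $O(T_R^{-1}V_R^{1/p})$, respectively. $\square$

### 3.3 Placing the model at infinity

**Proposition 3.5.** *For $n\ge5$ there is a complete manifold $N_1\cong\mathbb R^n$ with $0<\sec\le C$ that has $M\times\mathbb R^{n-4}$ as a limit with $\kappa_j=1$.*

**Proof:** Take $\tau=1$, write $x=(s,y)\in\mathbb R\times\mathbb R^{n-4}$, and let
$$
N_1=\big\{s=\sqrt2\,\psi(\rho)+\sqrt{1+|y|^2}\big\}.
$$
Lemma 3.1 and Remark 3.2 apply. Euclidean motions in $x$ are isometries of $g_1$. The translates of $N_1$ by $-(j,je_1)$ converge smoothly on compact sets to $\{(s-y_1)/\sqrt2=\psi(\rho)\}$. After a rotation in $x$, this is $M\times\mathbb R^{n-4}$. $\square$

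For Theorem 1.2 we need copies of $M$ at scales tending to zero. We obtain them by letting $\tau$ become small while keeping $\tau^{-2}$ Lipschitz with a small constant. Put
$$
W_j=\{(z,y)\in M\times\mathbb R^{n-4}:|z|<j,\ |y|<j\},\qquad h_j=j^{-2}g_M+|dy|^2.
$$

**Proposition 3.6.** *For $n\ge5$ there are a complete manifold $(N_2,g)$, diffeomorphic to $\mathbb R^n$ and with $\sec>0$, and open embeddings $\iota_j:W_j\to N_2$ such that*
$$
|\iota_j^*g-h_j|+|\nabla\iota_j^*g|\le j^{-2}\qquad\text{on }W_j. \tag{3.9}
$$
*Here the norms and the connection are those of $h_j$.*

**Proof:** Fix a smooth convex function $\theta$ on $\mathbb R$ with $\theta=0$ on $(-\infty,-1]$ and $\theta(0)=1$. It is non-decreasing, $\theta'(0)>0$, and $\theta>1$ on $(0,\infty)$. Put $\psi_j(\rho)=\psi(j\rho)/j$.

*Step 1: One piece.* Use Euclidean coordinates $x=(s,y)$, and let
$$
B_j=\{0\le s\le\psi_j(1)+1,\ |y|\le j\}.
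$$
In $\{\rho\le1\}\times B_j$, with the metric $g_\tau$, consider the hypersurface
$$
\theta(\psi_j(\rho)-s)+E=1, \tag{3.10}
$$
where $E\ge0$ is a smooth function. For $E=0$ and $\tau=1/j$ it is the graph $s=\psi_j(\rho)$. After the substitution $z\mapsto z/j$, this graph is parametrized by $\overline{W_j}$ and carries the metric $h_j$.

By the implicit function theorem and compactness, there is $\delta_j\in(0,1)$ with the following property. If
$$
\|E\|_{C^2}\le\delta_j\quad\text{and}\quad\|\tau^{-2}-j^2\|_{C^1}\le\delta_j\qquad\text{on }\{\rho\le1\}\times B_j, \tag{3.11}
$$
then (3.10) is still a graph parametrized by $\overline{W_j}$, and its metric satisfies (3.9).

Choose $0<\eta_j\le2^{-j}j^{-3}/50$ so small that $\tau_j=1/j+\eta_js$ satisfies $\|\tau_j^{-2}-j^2\|_{C^1(B_j)}\le\delta_j/2$.

*Step 2: Positioning the pieces.* Write $x=(x_1,x_2,x')\in\mathbb R^2\times\mathbb R^{n-5}$, and define
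$$
E=\exp\Big(\rho^2+|x'|^2+\sqrt{1+x_1^2}-x_2\Big).
$$
Its Euclidean Hessian in $(z,x)$ is positive definite.

For numbers $c_1\ge1$ and $c_{j+1}\ge2c_j$, let
$$
o_j=(c_j,c_j^2,0),\qquad\ell_j(x)=\frac{x_2-2c_jx_1+c_j^2}{\sqrt{1+4c_j^2}}.
$$
Then $|\nabla\ell_j|=1$ and $\ell_j(o_j)=0$. We place $B_j$ by choosing its coordinates $(s,y)$ with origin $o_j$ and $s=\ell_j$. In particular, $\tau_j=1/j+\eta_j\ell_j$.

For $i\ne j$,
$$
\ell_i(o_j)=\frac{(c_i-c_j)^2}{\sqrt{1+4c_i^2}}\ge\frac{c_{\max(i,j)}}{12}.
$$
The numbers $\delta_j$, $\eta_j$ and the size of $B_j$ do not depend on the $c_i$. We can therefore choose the $c_j$ inductively so large that $E$ satisfies (3.11) for every $j$, and
$$
\ell_i\ge\psi_i(i)+i,\qquad\tau_i\ge2^{i+3}/\delta_j\qquad\text{on }B_j\text{ whenever }i\ne j. \tag{3.12}
$$

*Step 3: The functions $\tau$ and $\Phi$.* Let $U=\{x:\ell_i(x)>-1\text{ for all }i\}$, and define
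$$
\tau=\Big(\sum_i\tau_i^{-2}\Big)^{-1/2}\ \text{ on }U,\qquad
\Phi=E+\theta(\rho^2-2)+\sum_i\theta\big(\psi_i(\rho)-\ell_i(x)\big)-1.
$$
By (3.12) with $j=1$, on each compact set we have $\ell_i\ge\psi_i(i)+i-C$ and $\tau_i\ge2^i-C$. Thus $U$ is open and convex, the series for $\tau^{-2}$ converges in $C^\infty_{\rm loc}(U)$, and the series for $\Phi$ is locally finite.

The $\tau_i$ are affine and positive on $U$. Power means with negative exponent are concave, so $\tau$ is concave.

The function $\Phi$ has positive definite Hessian. At the point with $z=0$ and $(s,y)=(1,0)\in B_1$, it equals $E-1<0$. Put $N_2=\{\Phi=0\}$. On $N_2$ we have $\rho^2\le2$ and $\ell_i\ge0$ for all $i$, so $N_2\subset\mathbb C^2\times U$.

By (3.12), the equation $\Phi=0$ reduces to (3.10) on $\{\rho\le1\}\times B_j$. Moreover,
$$
\sum_{i\ne j}\|\tau_i^{-2}\|_{C^1(B_j)}\le\sum_i3\cdot2^{-i-3}\delta_j<\delta_j/2.
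$$
So (3.11) holds, and Step 1 provides the embeddings $\iota_j$. In particular, $N_2$ is unbounded.

*Step 4: Curvature.* On $N_2\cap\{\rho>0\}$,
$$
\tau^{-3}|\nabla\tau|\le\sum_i\eta_i\tau_i^{-3}\le\sum_i\eta_ii^3\le\frac1{50},
\qquad
\frac{\psi_i'(\rho)}{\rho^3}\ge\frac{\psi'(\rho)}{\rho^3}\ge\frac1{25\rho^2}\ge\frac1{50}.
$$
Hence every term of $\Phi$ containing $\theta$ contributes a non-negative amount to (3.2). Since $\tau$ is independent of $x'$, the term $E$ contributes at least $E\,(2\rho^{-2}-\sqrt2/50)>0$. Lemma 3.1 completes the proof. $\square$

## 4 Unboundedness on $L^p$

### 4.1 Global estimates, via the harmonic one-form

We first treat the product $X=M\times\mathbb R^{n-4}$, where $n\ge4$.

**Proposition 4.1.** *On $X$, the operator $R_k$ is unbounded on $L^p$ for $p\notin I_k$, and statements (ii) and (iii) of Theorem 1.1 hold.*

**Proof:** By (2.3) and the self-adjointness of $P_k$ and $e^{-t\Delta}$, it suffices to consider $p>2$.

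Choose $\zeta\in C_c^\infty(\mathbb R^{n-4})$ with $\|\zeta\|_p=1$, and let $\zeta_L(y)=L^{-(n-4)/p}\zeta(y/L)$. The derivatives of $\zeta_L$ tend to $0$ in $L^p$ as $L\to\infty$. If $n=4$, put $\zeta_L=1$. For $0\le q\le n-4$ let $Y_q=dy_1\wedge\dots\wedge dy_q$, with $Y_0=1$. This form is parallel, so exterior multiplication by it commutes with $\Delta$.

*The Riesz transform.* Let $1\le k\le n-3$, and suppose that $R_k$ is bounded on $L^p$. Put $\xi=\zeta_L\beta_R$. By (2.2) and (2.4),
$$
\|d(\xi\wedge Y_{k-1})\|_p^2\lesssim\|\Delta^{1/2}\xi\|_p^2\lesssim\|\xi\|_p\|\Delta\xi\|_p.
$$
Letting $L\to\infty$ and using (3.7), we obtain
$$
\|d\beta_R\|_p^2\lesssim T_R^{-2}V_R^{2/p}.
$$
By (3.8), the left side tends to $\|\omega\|_p^2>0$ and the right side tends to $0$. This is a contradiction.

*The projection.* Let $2\le k\le n-2$, and let $*$ be the Hodge star of $M$. Put
$$
\varphi=d(\zeta_L\beta_R\wedge Y_{k-2}),\qquad\varphi'=d^*(\zeta_L(*\beta_R)\wedge Y_{k-2}).
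$$
Then $P_k(\varphi-\varphi')=\varphi$. On $M$ we have $d^*(*\beta_R)=*d\beta_R$. If $P_k$ were bounded, letting $L\to\infty$ would give
$$
\|d\beta_R\|_p\le\|P_k\|_p\,\|d\beta_R-*d\beta_R\|_p.
$$
This contradicts (3.8), because $*\omega=\omega$.

*The semigroup.* On $X$ the semigroup is the tensor product of those of the factors, and the Euclidean one has norm $1$ on $L^p$. It therefore suffices to consider two-forms on $M$.

Since $e^{-t\Delta}\omega=\omega$, estimates (2.2) and (3.7) give
$$
|\langle e^{-t\Delta}(\omega-d\beta_R),\chi_1\omega\rangle|\ge c_0-Ct^{-1/2}V_R^{1/2}.
$$
For large $t$, choose $R$ so that the right side equals $c_0/2$. Then $V_R\approx t$ and $T_R\approx t^{1/2}/\log t$. By (3.8),
$$
\|e^{-t\Delta}\|_p\gtrsim T_RV_R^{-1/p}\approx\frac{t^{1/2-1/p}}{\log t}.\qquad\square
$$

**Proof of Theorem 1.1:** Boundedness for $p\in I_k$ was recalled in Section 2.2. For $n=4$, take $M$ and apply Proposition 4.1.

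For $n\ge5$, take $N_1$ from Proposition 3.5. Its limit $X$ has a Euclidean factor and hence no non-zero $L^2$ harmonic forms. Corollary 2.3 (i) and (ii) transfer Proposition 4.1 to $N_1$. $\square$

**Remark 4.2.** On $M$, even weak versions of the $L^p$ Hodge decomposition fail. For $p>2$, the form $\omega$ is an $L^p$ limit both of the exact test forms $d\beta_R$ and of the coexact test forms $*d\beta_R$. Consequently, for $1<p<2$, the non-zero continuous functional $\langle\cdot,\omega\rangle$ vanishes on all closed and all coclosed two-forms in $L^p$. Their sum is therefore not dense.

**Remark 4.3.** On a doubling manifold, $D\Delta^{-1/2}$ is bounded on the Hardy spaces $H^p$ of forms [AMR, Corollary 1.3]. On $M\times\mathbb R$ it is unbounded on $L^p$ for every $p\ne2$. Thus non-negative sectional curvature does not imply equivalence of the $H^p$ and $L^p$ norms for any $p\in(1,\infty)\setminus\{2\}$.

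### 4.2 Local estimates, via collapse

We now work on the manifold $(N_2,g)$ of Proposition 3.6.

**Proof of Theorem 1.2 (ii):** We have $j^2h_j=g_M+|d(jy)|^2$. By (3.9), $X$ is therefore a limit of $(N_2,j^2g)$. Apply Corollary 2.3 (iii) and Proposition 4.1. $\square$

**Proof of Theorem 1.2 (i):** Since $m(\Delta)^*=\overline m(\Delta)$, we may assume $p>2$. Suppose that $\|m(\Delta)\|_p<\infty$ in degree $k$.

We identify $W_j$ with its image in $N_2$. If $\xi$ is a $q$-form on $M$, $\zeta$ is a form on $\mathbb R^{n-4}$, and $\xi\wedge\zeta$ vanishes outside $W_j$, then (3.9) gives
$$
\|\xi\wedge\zeta\|_{L^s(N_2)}=(1+o(1))\,j^{\,q-4/s}\,\|\xi\|_{L^s(M)}\|\zeta\|_{L^s(\mathbb R^{n-4})},\qquad1<s<\infty. \tag{4.1}
$$

*Step 1: The harmonic part.* Let $D_0$ be the operator $d+d^*$ on $\mathbb R^{n-4}$, and let $\Delta_0=D_0^2$. For an $L^2$ form $\zeta$ on $\mathbb R^{n-4}$, put
$$
J_j\zeta=\chi_j\omega\wedge1_{\{|y|<j\}}\zeta
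$$
on $W_j$, extended by zero. By (4.1), the maps $J_j$ are uniformly bounded on $L^2$.

Let $\zeta$ be a test form and let $j$ be large. With respect to the product metric $h_j$, estimate (3.7) gives
$$
\|D_{h_j}J_j\zeta-J_jD_0\zeta\|_2=j\,\|D_M(\chi_j\omega)\|_{L^2(M)}\|\zeta\|_2\lesssim\frac{\log^2j}j.
$$
The curvature of $h_j$ is $O(j^2)$, so the Weitzenböck formula gives $\|\nabla J_j\zeta\|_2=O(j)$. By (3.9), the first-order operator $D_g-D_{h_j}$ has coefficients $O(j^{-2})$. Hence $\|D_gJ_j\zeta-J_jD_0\zeta\|_2\to0$.

Lemma 2.2 (i), with $F(t)=m(t^2)$, now yields
$$
\|m(\Delta)J_j\zeta-J_jm(\Delta_0)\zeta\|_2\to0. \tag{4.2}
$$

*Step 2: The exact part.* Fix $R$ and a test form $\zeta$. For large $j$, let $\varphi_j$ be the form $d\beta_R\wedge\zeta$ on $W_j$. By (4.1), the sequence $(\varphi_j)$ is bounded in $L^2$. Moreover,
$$
\varphi_j=d(\beta_R\wedge\zeta)+\beta_R\wedge d\zeta,
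$$
and both $\beta_R\wedge\zeta$ and $\beta_R\wedge d\zeta$ have norm $O(1/j)$ in $L^2(N_2)$.

By (2.2), $\widetilde m(\Delta)\varphi_j\to0$ in $L^2$ for every $\widetilde m\in C_c([0,\infty))$. Approximating $m$ uniformly by such functions, we obtain
$$
\|m(\Delta)\varphi_j\|_2\to0. \tag{4.3}
$$

*Step 3: Conclusion.* The Fourier multiplier $m(\Delta_0)$ is non-zero, and $0\le k-2\le n-4$. We can therefore choose test forms $\zeta,\zeta'$ of degree $k-2$ with $\langle m(\Delta_0)\zeta,\zeta'\rangle=1$.

Let $\varphi_j'$ be the form $\chi_1\omega\wedge\zeta'$ on $W_j$. By (4.2) and (4.3),
$$
\langle m(\Delta)(J_j\zeta-\varphi_j),\varphi'_j\rangle\longrightarrow c_0.
$$
On the other hand, $J_j\zeta-\varphi_j=(\chi_j\omega-d\beta_R)\wedge\zeta$. Apply (4.1) to this form with exponent $p$, and to $\varphi_j'$ with exponent $p'$. The powers of $j$ cancel, since $(2-4/p)+(2-4/p')=0$. Letting $j\to\infty$ gives
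$$
c_0\le\|m(\Delta)\|_p\,\|\omega-d\beta_R\|_p\,\|\chi_1\omega\|_{p'}\,\|\zeta\|_p\,\|\zeta'\|_{p'}.
$$
By (3.8), the right side tends to $0$ as $R\to\infty$. This contradicts $c_0>0$. $\square$
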